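\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\title{Disjoint strong chains in cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strong chain, cubical polytope, connectivity, linkedness}
\subjclass[2020]{Primary 52B05; Secondary 05C40}

\begin{document}
\begin{abstract}
A strong $r$-chain in a polytope is a sequence of $r$-faces in which consecutive members meet in an $(r-1)$-face. Lockeberg conjectured a higher-dimensional form of Balinski's theorem: for every partition $d=d_1+\dots+d_k$, any two vertices of a $d$-polytope are joined by internally disjoint strong chains of dimensions $d_1,\dots,d_k$.

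We prove this for all cubical polytopes of large dimension whenever the two largest parts sum to at most $d-12\sqrt d$. For the remaining partitions it holds after the largest part is lowered by $\lceil12\sqrt d\rceil$. We also link prescribed pairs of vertices of a cubical polytope by disjoint strong chains, and we prove an asymptotic form of the conjecture for simplicial polytopes of subexponential degree and for their duals.
\end{abstract}
\maketitle

\section{Introduction}

A {\it strong $r$-chain} in a polytope is a sequence $F_1,\dots,F_n$ of $r$-faces such that every $F_j\cap F_{j+1}$ is an $(r-1)$-face. It {\it joins} a vertex of $F_1$ to a vertex of $F_n$. A strong $1$-chain is essentially a path in the graph of the polytope. This paper asks how many disjoint strong chains, and of which dimensions, must exist in a {\it cubical polytope}, that is, a polytope whose facets are combinatorial cubes.

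Let $a\ne b$ be vertices and let $d_1,\dots,d_k$ be positive integers. A {\it $(d_1,\dots,d_k)$-system} between $a$ and $b$ consists of a strong $d_i$-chain joining $a$ to $b$ for each $i$, no two of which share a vertex other than $a$ and $b$. Between opposite vertices of the $d$-cube this requires $d_1+\dots+d_k\le d$, since the chains must start along different edges. Lockeberg \cite{Loc77} conjectured that in every $d$-polytope a system exists for every pair of vertices and every partition of $d$; see Kalai's survey \cite{Kal04}.

The partition $(1,\dots,1)$ is Balinski's theorem \cite{Bal61}, and Sallee \cite{Sal67} studied the connectivity of the graphs that record incidences between faces. Sallee's results produce sequences with no face in common. The conjecture asks for sequences with no vertex in common, and Menger's theorem does not supply these.

The companion problem for paths with prescribed ends is that of linkedness. Larman and Mani \cite{LM70} showed that simplicial $d$-polytopes are $\lfloor(d+1)/2\rfloor$-linked, and Bui, Pineda-Villavicencio and Ugon \cite{BPU18} obtained the same bound for cubical $d$-polytopes with $d\neq3$. Bounds for general polytopes appear in \cite{Gal85,WW11}. We are not aware of a published result that provides, throughout one of these classes, two disjoint strong chains of dimension at least two.

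\medskip
\noindent{\bf Theorem.} {\it Let $P$ be a cubical $d$-polytope with $d$ sufficiently large, and let $d=d_1+\dots+d_k$ with $k\ge2$ and $d_1\ge\dots\ge d_k$. If $d_1+d_2\le d-12\sqrt d$, then there is a $(d_1,\dots,d_k)$-system between any two vertices of $P$. Otherwise there is one after $d_1$ is replaced by $d_1-\lceil12\sqrt d\rceil$.}
\medskip

There is no restriction on the size of $P$ or on the number of chains. Theorem~\ref{thm:linked} is the version with prescribed pairs. It shows, for instance, that a cubical $d$-polytope links $(1/2-o(1))d$ pairs by disjoint strong $r$-chains whenever $r=o(d)$; this is asymptotically as many pairs as the cube can link by paths \cite{BPU18}. Theorem~\ref{thm:other} treats simplicial and simple polytopes, under a bound on degrees.

Each chain is chosen at random along a fixed sequence of facets, and the local lemma separates the chains. For this to work, no vertex may be used too often along the sequence. The layering argument of Larman \cite{Lar70} and Barnette \cite{Bar74} loses a factor in each of $d$ dimensions, which is too much. We run it in jumps of $\sqrt d$ dimensions. The resulting bound applies only to vertices far from certain faces, but a cube has enough room for a chain to use only such vertices.

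Our results stop short of the full conjecture, even for cubical polytopes. Independent random faces of a $d$-cube tend to meet once their dimensions sum to more than $d$, so the following case appears to need a different method.

\begin{question}
Does every cubical $d$-polytope have a $(d_1,d_2)$-system between any two vertices whenever $d_1+d_2=d$?
\end{question}

\section{Preliminary results}

For standard facts on polytopes see \cite{Gru03}. We use the following ones without further comment.

\begin{lemma}[\cite{Bal61,Sal67}]\label{lem:standard}
Let $P$ be a $d$-polytope.
\begin{enumerate}[\rm(i)]
\item The graph of $P$ is $d$-connected.
\item For $1\le r\le d$, any two $r$-faces are the ends of a strong $r$-chain.
\item Any two facets containing a face $\sigma$ are the ends of a strong chain of facets containing $\sigma$.
\item The vertices outside a facet induce a connected graph, and every vertex of the facet has a neighbour in that graph. Dually, any two facets missing a vertex $v$ are the ends of a strong chain of facets missing $v$.
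\end{enumerate}
\end{lemma}

\begin{lemma}[Local lemma \cite{EL75}]\label{lem:LLL}
Consider finitely many events determined by independent random variables. Suppose that, for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability no event occurs.
\end{lemma}

This is the general local lemma \cite[Ch.~5]{AS16}, with each weight equal to twice the probability of the event.

The next lemma passes from a facet to the whole polytope.

\begin{lemma}\label{lem:lift}
Let $a\ne b$ be vertices of a facet $Q$ of a $d$-polytope $P$. If $Q$ has a system between $a$ and $b$ for every partition of $d-1$, then $P$ has one for every partition of $d$.
\end{lemma}
\begin{proof}
If $d_1=1$, add to a $(d_2,\dots,d_k)$-system in $Q$ an $a$--$b$ path whose inner vertices lie outside $Q$.

Otherwise take a $(d_1-1,d_2,\dots,d_k)$-system in $Q$, with first chain $F_1,\dots,F_n$. Choose $d_1$-faces $F_j^+\supset F_j$ not contained in $Q$. Let $R:=F_j\cap F_{j+1}$. In the quotient polytope $P/R$, the faces $F_j^+$ and $F_{j+1}^+$ are edges with one end in the facet $Q/R$. Join their other ends by a path avoiding $Q/R$. The edges of this path are $d_1$-faces of $P$ that meet $Q$ exactly in $R$. Inserting them between $F_j^+$ and $F^+_{j+1}$, for every $j$, gives a strong $d_1$-chain that meets $Q$ only in $F_1\cup\dots\cup F_n$.
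\end{proof}

\section{$d$-cube}

As in \cite{BPU18}, a {\it direction} of a cube is a class of parallel edges. The directions of a face are regarded as directions of the cube. Once an origin is chosen, a vertex has a coordinate $0$ or $1$ in each direction. For a vertex $p$ and a set $I$ of directions, $[p,I]$ denotes the face through $p$ whose directions are $I$.

\subsection{Systems in the cube}

\begin{proposition}\label{prop:close}
If two vertices $a\ne b$ of a cubical $d$-polytope lie in a common facet, then there is a system between them for every partition of $d$.
\end{proposition}
\begin{proof}
The smallest face containing $a$ and $b$ is a cube in which they are opposite. By Lemma~\ref{lem:lift} it suffices to treat $a=\mathbf0$ and $b=\mathbf1$ in $[0,1]^n$, with $n=d_1+\dots+d_k$. The case $k=1$ is trivial, so let $k\ge2$.

Write the cube as $[0,1]^k\times C$. Take internally disjoint $\mathbf0$--$\mathbf1$ paths $L_1,\dots,L_k$ in $[0,1]^k$, and let $v_i$ be the second vertex of $L_i$. Partition the $n-k$ directions of $C$ into sets $I_i$ of size $d_i-1$. The $i$th chain has three parts.
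\begin{itemize}
\item It starts with the product of the first edge of $L_i$ and $[\mathbf0,I_i]$.
\item It continues in $\{v_i\}\times C$ with a strong $d_i$-chain from a face containing $[\mathbf0,I_i]$ to a face containing $[\mathbf1,I_i]$. This part is omitted if $\dim C=d_i-1$, when these two faces coincide.
\item It ends with the products of the other edges of $L_i$ and $[\mathbf1,I_i]$.
\end{itemize}
Two chains can meet only over the ends of the paths $L_i$. As the sets $I_i$ are disjoint, they meet only in $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $F$ and $F'$ be proper faces of a cubical polytope, and let $s\in F$ and $s'\in F'$ be distinct vertices. Then there are disjoint faces $G\ni s$ of $F$ and $G'\ni s'$ of $F'$, each of codimension at most one.
\end{lemma}
\begin{proof}
We may assume that $\sigma:=F\cap F'$ is nonempty. If $s\notin\sigma$, some facet of $F$ contains $s$ and misses $\sigma$; take it as $G$ and put $G':=F'$. The case $s'\notin\sigma$ is symmetric. Otherwise choose a direction of $\sigma$ in which $s$ and $s'$ differ. Fix that coordinate in $F$ to its value at $s$, and in $F'$ to its value at $s'$.
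\end{proof}

\subsection{Walks in the cube}

Fix $r\ge1$. A {\it state} is an $(r-1)$-face $[p,I]$ of a cube, with {\it base vertex} $p$. There are two kinds of {\it step}, and each {\it uses} the face $[p,I\cup\{e\}]$ for some direction $e$.
\begin{itemize}
\item A {\it step in direction $e$} sets the $e$-coordinate of $p$ to a prescribed value, possibly its current one.
\item A {\it swap} replaces a member of $I$ by $e\notin I$.
\end{itemize}
The face used contains the states before and after the step. It has dimension $r$ unless $e\in I$, in which case the state does not change.

An {\it $r$-walk} in a cubical polytope is a sequence of steps, each taken in some facet, and each starting at the state where the previous one ends. Its vertices are those of the faces it uses. After repetitions are deleted, the $r$-faces used by an $r$-walk form a strong $r$-chain.

A random vertex $p$ is {\it uniform in} a set $J$ of directions if its coordinates in $J$ are independent uniform bits. In that case, for any fixed vertex $w$ and any fixed set $I'$ of at most $r$ directions,
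\begin{equation}\label{eq:uniform}
\Pr\bigl(w\in[p,I']\bigr)\le2^{\,r-|J|}.
\end{equation}

\section{Connectivity of cubical polytopes}

From here until Section~\ref{sec:other}, $P$ is a cubical $d$-polytope and $d$ is larger than a suitable absolute constant. Put $n:=d-1$ and $m:=\lceil\sqrt d\rceil$, and let $h$ be the multiple of $m$ with $n-3m<h\le n-2m$.

Suppose that a vertex $w$ and a nonempty face $\sigma$ lie in a common facet, and let $\sigma\vee w$ be the smallest face containing both. The distance from $w$ to $\sigma$ in that facet is the number of coordinates that are constant on $\sigma$ and take the other value at $w$. It equals $\dim(\sigma\vee w)-\dim\sigma$, so it does not depend on the facet.

\begin{lemma}[Routes]\label{lem:route}
Let $A$ and $B$ be facets of $P$. There are facets $A=Q_0,Q_1,\dots,Q_N=B$ with $N\ge1$, and faces
\[\sigma_t\subset\tau_t\subseteq Q_{t-1}\cap Q_t,\qquad\dim\sigma_t=h-m,\quad\dim\tau_t=h\qquad(1\le t\le N),\]
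with the following property. Call a vertex $w$ {\em remote at $t$} if it lies in a facet containing $\tau_t$ and is at distance at least $m$ from $\sigma_t$. Then every vertex is remote at no more than $3^{m+1}$ indices.
\end{lemma}
\begin{proof}
We build an ordered tree whose nodes are triples $(\sigma,A',B')$, where $A'$ and $B'$ are facets containing the face $\sigma$. The root is $(\emptyset,A,B)$, and a node is a leaf when $\dim\sigma=h$.

At any other node, let $\T_\sigma$ be the set of faces of dimension $\dim\sigma+m$ that contain $\sigma$. At the root, let $\T_\emptyset$ be the set of vertices. Choose a shortest sequence $\rho_1,\dots,\rho_q$ in $\T_\sigma$ such that $\rho_1\subseteq A'$, $\rho_q\subseteq B'$, and consecutive members lie in a common facet. Such sequences exist by Lemma~\ref{lem:standard}(iii), since every ridge containing $\sigma$ contains a member of $\T_\sigma$. Put $A_0:=A'$ and $A_q:=B'$, and choose facets $A_j\supseteq\rho_j\cup\rho_{j+1}$ for $0<j<q$. The children of the node are the triples $(\rho_j,A_{j-1},A_j)$, in order.

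By minimality,
\begin{equation}\label{eq:three}
\text{each $\rho\in\T_\sigma$ shares a facet with at most three of $\rho_1,\dots,\rho_q$.}
\end{equation}
Indeed, if it shared facets with $\rho_j$ and $\rho_l$ for some $l\ge j+3$, it could replace all the members between them.

Read from left to right, the leaves have the form $(\tau_t,Q_{t-1},Q_t)$. Let $\sigma_t$ be the face at the parent of the $t$th leaf.

Fix a vertex $w$ and put $\rho(\emptyset):=w$. For each nonempty face $\sigma$ that shares a facet with $w$ and is at distance at least $m$ from it, fix a face $\rho(\sigma)\in\T_\sigma$ inside $\sigma\vee w$. Suppose that $w$ is remote at $t$, as witnessed by a facet $Q$. The face $\sigma$ at any proper ancestor of the $t$th leaf is contained in $\sigma_t$, so $\rho(\sigma)$ is defined and lies in $Q$. The face at the child of that ancestor leading to the leaf is contained in $\tau_t$, so it also lies in $Q$. By \eqref{eq:three}, at most three children of any node can therefore lead to leaves at which $w$ is remote. The tree has depth $h/m+1\le m+1$, and the bound follows.
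\end{proof}

\section{Strong chains in cubical polytopes}

We first isolate what has to be done near the ends of the chains.

\begin{definition}
An {\it access $r$-walk} from a vertex $s$ is a random $r$-walk of the following kind. A facet $Q$, a face $M$ of $Q$, and a set $I$ of $r-1$ directions of $Q$ are fixed. The walk is determined by a uniformly random vertex $p$ of $M$. It has at most $4d$ steps, its first step uses an $r$-face containing $s$, and it ends at the state $[p,I]$. Its {\it defect} is $n-\dim M$.
\end{definition}

\begin{proposition}\label{prop:join}
Let $2\le k\le d$ and $c\ge0$, and let $d_1,\dots,d_k$ be positive integers with
\[d_i+d_j+c\le d-11m\qquad(i\ne j).\]
For each $i$, let access $d_i$-walks of defect at most $c$ be given from two vertices $s_i$ and $t_i$, all $2k$ walks being independent. Let $Z$ be a set of vertices, and suppose that any two of these walks with different indices share a vertex outside $Z$ with probability at most $2^{-m}$. Then there are strong $d_i$-chains joining $s_i$ to $t_i$, no two of which share a vertex outside $Z$.
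\end{proposition}

The proof is given in Subsection~\ref{sub:join}. We use the proposition first to prove the main theorem.

\begin{theorem}\label{thm:main}
There is a $d_0$ such that the following holds for $d\ge d_0$. Let $d=d_1+\dots+d_k$, where $k\ge2$, $d_1\ge\dots\ge d_k\ge1$ and $d_1+d_2\le d-12\sqrt d$. Then every cubical $d$-polytope has a $(d_1,\dots,d_k)$-system between any two vertices $a\ne b$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:close}, we may assume that no facet contains both $a$ and $b$. We construct access walks of defect at most $6$ from $a$ and from $b$ to which Proposition~\ref{prop:join} applies with $Z=\{a,b\}$.

In any face containing $a$, we take $a$ as the origin and name each direction by its edge at $a$. Primed symbols denote the corresponding objects at $b$.

{\bf First we choose two facets at each end.} Fix facets $Q\ni a$ and $Q'\ni b$, and let $\E$ be the set of the $n$ edges of $Q$ at $a$. For $f\in\E$, let $Q_f$ be the other facet containing the ridge $[a,\E\setminus\{f\}]$.

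If $J$ is a facet containing $b$, then $J\cap Q$ is a face of $Q$, possibly empty, that misses $a$. Hence there is an edge $g(J)\in\E$ such that $[a,\E\setminus\{g(J)\}]$ is disjoint from $J$. Choose $f\in\E$ and $f'\in\E'$ with
\[f\notin\{g(Q'),g(Q'_{f'})\}\qquad\text{and}\qquad f'\notin\{g'(Q),g'(Q_f)\}.\]
This is possible because at most $4n$ of the $n^2$ pairs $(f,f')$ fail.

Let $g_1,g_2$ be distinct edges of $\E\setminus\{f\}$ that include $g(Q')$ and $g(Q'_{f'})$. Let $g_3$ be the edge of $Q_f$ at $a$ that is not in $Q$. The three edges $g_1,g_2,g_3$ lie in $Q_f$. Put $K:=[a,\E\setminus\{g_1,g_2\}]$, a $(d-3)$-face of $Q$, and define $K'$ likewise. Then
\begin{equation}\label{eq:K}
K\cap(Q'\cup Q'_{f'})=\emptyset=K'\cap(Q\cup Q_f).
\end{equation}

{\bf Next we distribute the edges.} We partition the $d$ edges consisting of $g_1,g_2,g_3$ and the edges of $K$ at $a$ into sets $B_i$ of size $d_i$, each with a distinguished {\it marker} $e_i\in B_i$. An index $i$ is {\it outer} at $a$ if $B_i$ contains some $g_\ell$, and {\it inner} otherwise. Each outer index also receives a face $M_i$ of $Q_f$.

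Suppose that $d_1\ge3$. Let $B_1$ contain $g_1,g_2,g_3$ but not $f$, and put $e_1:=g_3$. Let $M_1$ be the facet of $Q_f$ on which the $g_3$-coordinate is $1$. Do the same at $b$, so that $1$ is the only outer index at either end.

Suppose instead that $d_1\le2$, so that $k\ge d/2$. Let $u_\ell$ be the other end of $g_\ell$. Assign indices to the vertices of the set $\{u_1,u_2,u_3,u'_1,u'_2,u'_3\}$, with distinct vertices receiving distinct indices. If $u_\ell$ receives $i$, put $e_i:=g_\ell$, and start with the $(d-4)$-face of $Q_f$ through $u_\ell$ whose directions are $\E\setminus\{f,g_1,g_2\}$. Do the same at $b$. Applying Lemma~\ref{lem:separate} to each pair $u_\ell\ne u'_{\ell'}$ shrinks these faces to faces $M_i\ni u_\ell$ and $M'_j\ni u'_{\ell'}$ of dimension at least $d-7$ such that
\begin{equation}\label{eq:M}
M_i\cap M'_j=\emptyset\qquad\text{whenever }i\ne j.
\end{equation}
For each outer index with $d_i=2$, take the second edge of $B_i$ among the directions of $M_i$, using different edges for different indices.

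In both cases, the remaining edges and markers are chosen arbitrarily. For an inner index $i$, let $M_i$ be the facet of $K$ on which the $e_i$-coordinate is $1$. Now, for every $i$, the face $M_i$ contains the face with directions $I_i:=B_i\setminus\{e_i\}$ through the other end of $e_i$. For an outer index, $M_i$ is disjoint from $K$.

{\bf Now we define the access walks.} The $i$th walk starts at the state $[a,I_i]$. Its first step uses $[a,B_i]$ and sets the $e_i$-coordinate to $1$. It then takes one step in each direction of $M_i$, setting that coordinate to its value at a uniformly random vertex of $M_i$. Its vertices lie in $[a,I_i]\cup M_i$, and its defect is at most $6$.

For inner indices the order of the steps matters. Fix a cyclic order on the directions of $K$, and let the $i$th walk follow this order, starting immediately after $e_i$.

{\bf Finally we bound the intersections.} By \eqref{eq:K}, a vertex common to a walk from $a$ and a walk from $b$ lies outside $K\cup K'$. Both walks are then outer. If $d_1\ge3$, they both have index $1$. If $d_1\le2$, the vertex lies in some $M_i\cap M'_j$, and $i=j$ by \eqref{eq:M}.

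By symmetry, it remains to consider two walks from $a$ with indices $i\ne j$. The faces $[a,I_i]$ and $[a,I_j]$ meet only in $a$. Moreover, $[a,I_i]$ misses $M_j$: if $j$ is inner, then $e_j\notin I_i$; and if $j$ is outer, then $[a,I_i]\subseteq K$. The same holds with $i$ and $j$ exchanged, so any other common vertex lies in $M_i\cap M_j$. If exactly one index is outer, this intersection is empty, because only one of the two faces meets $K$. If both are outer, it is empty because the two faces differ in the $e_i$-coordinate.

So let $i$ and $j$ be inner. A common vertex other than $a$ has coordinate $1$ in both $e_i$ and $e_j$. Consider a step of the $i$th walk whose face could contain such a vertex. It is the step in direction $e_j$ or a later one, so its base vertex $q$ is uniform in the directions strictly between $e_i$ and $e_j$ in the cyclic order. Likewise, the base vertex $q'$ of a relevant step of the $j$th walk is uniform in the directions strictly between $e_j$ and $e_i$.

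The two arcs together contain all $d-5$ directions of $K$ other than $e_i$ and $e_j$. In these directions, $q$ and $q'$ therefore agree independently with probability $1/2$. The two faces meet only if $q$ and $q'$ agree outside the at most $d_i+d_j$ directions of the faces. Summing over pairs of steps, the walks meet outside $a$ with probability at most
\[d^2\,2^{\,d_i+d_j-d+5}\le d^2\,2^{\,5-12\sqrt d}\le2^{-m}.\]
Since $12\sqrt d\ge11m+6$ for large $d$, Proposition~\ref{prop:join} applies.
\end{proof}

\begin{corollary}
Let $d$ be sufficiently large and let $d=d_1+\dots+d_k$, where $k\ge2$, $d_1\ge\dots\ge d_k\ge1$ and $d_1+d_2>d-12\sqrt d$. Then every cubical $d$-polytope has a $(d_1-\lceil12\sqrt d\rceil,d_2,\dots,d_k)$-system between any two vertices.
\end{corollary}
\begin{proof}
Put $s:=\lceil12\sqrt d\rceil$, and replace $d_1$ by one part $d_1-s$ and $s$ parts equal to $1$. A pair of parts that includes $d_1-s$ sums to at most $d-s$. Any other pair sums to at most $\max\{2d/3,\,d/2+1\}$. Apply Theorem~\ref{thm:main} and discard the $s$ added chains.
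\end{proof}

\subsection{Proof of Proposition~\ref{prop:join}}\label{sub:join}

We extend each pair of access walks to a random walk from $s_i$ to $t_i$, and then apply the local lemma.

{\bf Construction of one walk.} Fix an index $i$ and write $r:=d_i$, so that $r<d-11m$. Let the two access walks end at $[p_0,I_0]$ in a facet $A$ and at $[p_{N+1},I_{N+1}]$ in a facet $B$, where $Q_0,\dots,Q_N$ is a route from $A$ to $B$ given by Lemma~\ref{lem:route}.

For $1\le t\le N$, let $E_t$ be the set of the $m$ directions of $\tau_t$ that are not directions of $\sigma_t$. Let $\sigma_t^o$ be the face of $\tau_t$ that is parallel to $\sigma_t$ and differs from it in all these directions. Choose a uniformly random vertex $p_t$ of $\sigma_t^o$, and fix a set $I_t$ of $r-1$ directions of $\sigma_t$. The state $[p_t,I_t]$ lies in both $Q_{t-1}$ and $Q_t$. All the vertices $p_t$, over all indices $i$, are chosen independently.

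For $0\le t\le N$, {\it stage $t$} is an $r$-walk in $Q_t$ from $[p_t,I_t]$ to $[p_{t+1},I_{t+1}]$. For $t\in\{0,N\}$, it changes $I_t$ into $I_{t+1}$ by swaps, and then sets each coordinate to its value at $p_{t+1}$.

Let $0<t<N$. As $n-h\ge2m$, we can fix a set $E^*$ of $m$ directions of $Q_t$ that are neither directions of $\tau_t$ nor members of $E_{t+1}$. Fix also a set $I^*$ of $r-1$ directions outside $E_t\cup E^*\cup E_{t+1}$. Stage $t$ has five parts.
\begin{enumerate}
\item Change $I_t$ into $I^*$ by swaps.
\item Reverse each coordinate in $E^*$.
\item Set each coordinate outside $E^*$ to its value at $p_{t+1}$.
\item Set each coordinate in $E^*$ to its value at $p_{t+1}$.
\item Change $I^*$ into $I_{t+1}$ by swaps.
\end{enumerate}
Every vertex used in (1) or (2) differs from $\sigma_t$ throughout $E_t$. Every vertex used in (3) differs from $\sigma_t$ throughout $E^*$. Every vertex used in (4) or (5) differs from $\sigma_{t+1}$ throughout $E_{t+1}$. Thus each vertex of this stage is remote at $t$ or at $t+1$. By Lemma~\ref{lem:route}, for any fixed vertex $w$, at most $2\cdot3^{m+1}+2$ of the stages $0,\dots,N$ can contain $w$.

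Each stage has at most $4d$ steps, and the directions of the faces it uses are not random. Since $\dim\sigma_t>n-4m$, every base vertex is uniform in at least $n-8m-c$ directions, namely those shared by the two faces from which $p_t$ and $p_{t+1}$ are drawn. By \eqref{eq:uniform}, every vertex $w$ satisfies
\begin{equation}\label{eq:load}
\begin{aligned}
\sum_{t=0}^N\Pr(w\text{ lies in stage }t)&\le(2\cdot3^{m+1}+2)\cdot4d\cdot2^{\,d_i-n+8m+c}\\
&\le2^{\,d_i-d+c+10m},
\end{aligned}
\end{equation}
because $d$ is large.

{\bf Separation of the walks.} Call the stages and the access walks {\it pieces}. A piece with index $i$ has at most $4d\,2^{d_i}$ vertices. For any two pieces with different indices, define a bad event: they share a vertex or, if both are access walks, they share a vertex outside $Z$.

Let $S$ be a piece with index $i$, and let $j\ne i$. The stages with index $j$ are independent of $S$. By \eqref{eq:load}, the probabilities that they meet $S$ sum to at most
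\[4d\,2^{d_i}\cdot2^{\,d_j-d+c+10m}\le4d\,2^{-m}.\]
If $S$ is a stage, the same estimate with the roles exchanged bounds the probability that $S$ meets a given access walk with index $j$. If $S$ is an access walk, the hypothesis bounds the probability of the corresponding bad event by $2^{-m}$. Hence the probabilities of all bad events involving $S$ sum to at most $12d^2\,2^{-m}$.

A bad event depends on at most four of the random vertices $p_t$, and each of these influences two pieces. The sum in Lemma~\ref{lem:LLL} is therefore at most $96d^2\,2^{-m}\le1/4$, and some outcome avoids every bad event. In that outcome, follow the access walk from $s_i$, then the stages with index $i$, and then the access walk from $t_i$ in reverse. The $d_i$-faces used form the required chain. \qed

\section{Linkedness of cubical polytopes by strong chains}

\begin{theorem}\label{thm:linked}
Let $d$ be sufficiently large, let $k\ge2$, and let $d_1,\dots,d_k$ be positive integers with
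\[d_i+d_j+2k\le d-12\sqrt d\qquad(i\ne j).\]
Then, for any distinct vertices $s_1,t_1,\dots,s_k,t_k$ of a cubical $d$-polytope, there are pairwise vertex-disjoint strong $d_i$-chains joining $s_i$ to $t_i$.
\end{theorem}
\begin{proof}
Choose a facet through each of the $2k$ vertices. Applying Lemma~\ref{lem:separate} to every pair of these vertices shrinks the facets to pairwise disjoint faces $M_s\ni s$ of dimension at least $n-2k\ge d_i$.

For $s\in\{s_i,t_i\}$, fix a set $I$ of $d_i-1$ directions of $M_s$. Starting from $[s,I]$, take one step in each direction of $M_s$, beginning with a direction outside $I$, so as to reach a uniformly random vertex of $M_s$. These access walks have defect at most $2k$ and never meet. Apply Proposition~\ref{prop:join} with $Z=\emptyset$.
\end{proof}

The term $2k$ cannot be substantially reduced. In the $d$-cube, if $s_2,t_2,\dots,s_k,t_k$ are all neighbours of $s_1$, then necessarily $d_1\le d-2k+2$.

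\section{Simplicial and simple polytopes}\label{sec:other}

Outside the cubical case we have no substitute for Lemma~\ref{lem:route}, and we use a bound on degrees in its place.

\begin{lemma}\label{lem:diameter}
For every $\eta>0$ there is a $\gamma>0$ such that, for large $d$, every polytope of dimension at most $d$ with at most $2^{\gamma d}$ facets has diameter at most $e^{\eta d}$.
\end{lemma}
\begin{proof}
Let $\Delta(d,N)$ be the largest diameter of a pointed polyhedron of dimension at most $d$ with at most $N$ facets. Kalai and Kleitman \cite{KK92} proved that
\[\Delta(d,N)\le\Delta(d-1,N-1)+2\Delta(d,\lfloor N/2\rfloor)+2.\]
Induction gives $\Delta(d,2^j)+2\le3\cdot2^j\binom{d+j}{j}$. Take $j=\lceil\gamma d\rceil$ with $\gamma$ small.
\end{proof}

\begin{theorem}\label{thm:other}
For every $\varepsilon>0$ and every $k$, there are $\gamma>0$ and $d_0$ with the following property. Let $d\ge d_0$ and $d_1+\dots+d_k\le(1-\varepsilon)d$. Let $P$ be a simplicial $d$-polytope of maximum degree at most $2^{\gamma d}$, or the dual of such a polytope. Then $P$ has a $(d_1,\dots,d_k)$-system between any two vertices $a\ne b$.
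\end{theorem}
\begin{proof}
Put $\theta_i:=d_i/d+\varepsilon/(2k)$, so that $\sum\theta_i\le1-\varepsilon/2$. In a {\it random colouring}, each object independently receives colour $i$ with probability $\theta_i$, and is otherwise left uncoloured. Let $L:=e^{\eta d}$, where $\eta$ is small in terms of $\varepsilon$ and $k$, and take $\gamma$ from Lemma~\ref{lem:diameter}.

By Hoeffding's inequality \cite{Hoe63}, each condition imposed below fails with probability at most $e^{-\beta d}$, for some $\beta=\beta(\varepsilon,k)>0$. We will check that each condition shares variables with at most $(dL)^{O(1)}$ others. Lemma~\ref{lem:LLL} then gives a colouring that satisfies them all.

{\bf Suppose that $P$ is simplicial.} Take a shortest strong chain of facets joining $a$ to $b$. By Lemma~\ref{lem:diameter}, applied to the dual of a vertex figure, two of its facets with a common vertex are at most $L$ steps apart. Colour the vertices other than $a$ and $b$ at random, and require each facet of the chain to have at least $d_i+1$ vertices of colour $i$, for every $i$. Each condition shares variables with at most $k(2L+1)$ conditions.

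Within one facet, the $d_i$-faces of colour $i$ are strongly connected. Consecutive facets share a $(d_i-1)$-face of colour $i$. We thus obtain a strong $d_i$-chain of colour $i$ from the first facet to the last. Extend it at its ends by the simplices spanned by $a$, or by $b$, and $d_i$ vertices of the end face.

{\bf Suppose that $P$ is simple.} Let $\F(v)$ be the set of the $d$ facets containing a vertex $v$, and put $\delta(v,w):=|\F(v)\setminus\F(w)|$. For $I\subseteq\F(v)$, we now write $[v,I]$ for the $|I|$-face $\bigcap(\F(v)\setminus I)$.

Let $D:=\lfloor\varepsilon d/(16k)\rfloor$, and take a shortest sequence of vertices $a=u_0,\dots,u_N=b$ with $\delta(u_{j-1},u_j)\le D$ for all $j$. Let $\Phi_j$ be the smallest face containing $u_{j-1}$ and $u_j$. Let $\Pi_j$ be a path of length at most $L$ between these vertices in $\Phi_j$. If $v\in\Pi_j$ and $w\in\Pi_l$ with $l\ge j+3$, then $\delta(v,w)>D$ by minimality. If $v$ and $w$ also share a facet, then $l-j\le L+1$, again by minimality.

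Let $S_j$ be the set of facets containing all those of $\Phi_j,\dots,\Phi_{j+3}$ that exist, so that $|S_j|\ge d-4D$. Colour the facets at random and impose the following conditions.
\begin{enumerate}[(a)]
\item Each $S_j$ contains a set $I_i^j$ of $d_i$ facets of colour $i$, for every $i$.
\item Suppose that $v\in\Pi_j$ and $w\in\Pi_l$ share a facet, where $l\ge j+3$, and let $i\ne i'$. Then the facets of colour $i$ in $\F(v)\setminus\F(w)$ and those of colour $i'$ in $\F(w)\setminus\F(v)$ number fewer than $\delta(v,w)-2$ in total.
\end{enumerate}
The expected count is at least $d_i+\varepsilon d/(4k)$ in (a), and at most $(1-\varepsilon/2)\delta(v,w)$ in (b). Each facet contains $O(L^2)$ vertices of the paths, which gives the required bound on dependencies.

To build the $i$th chain, move a pair $(v,I)$ from $(a,I_i^1)$ to $(b,I_i^N)$ as follows. In {\it block $j$}, first change $I_i^{j-1}$ into $I_i^j$ at $u_{j-1}$, one element at a time (if $j>1$). Then move $v$ along $\Pi_j$. Throughout, we keep a facet $R$ of $[v,I]$ that misses $v$.

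A move from $(v,I)$ to $(v',I')$ takes place in a $(d_i+1)$-face $G$ having $F:=[v,I]$ and $F':=[v',I']$ as facets. For a change of $I$, we have $G=[v,I\cup I']$. For a move along an edge that leaves the facet $x$, we have $G=[v,I\cup\{x\}]$. Write $R=F\cap X$, where $X$ is a facet of $G$ missing $v$. The facets of $G$ missing $v$ are strongly connected.
\begin{itemize}
\item For a change of $I$, follow these facets from $X$ to one that meets $F'$ in a facet $R'$ of $F'$.
\item For a move along an edge, $F'$ is the only facet of $G$ that misses $v$ and contains $v'$. If $X=F'$, put $R':=R$. Otherwise follow these facets from $X$ until just before first reaching $F'$, and let $R'$ be the intersection of the last one with $F'$.
\end{itemize}
In both cases the facets followed miss $v$ and $v'$, and $R'$ misses $v'$. Together with the first face $[a,I_i^1]$ and the last face $[b,I_i^N]$, these facets form a strong $d_i$-chain.

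Each face of this chain in block $j$ lies in a face $G=[v,C\cup Y]$ with at most $d_i+1$ dimensions. Here $v\in\Pi_j$, the set $C\subseteq S_{j-1}\cup S_j$ has colour $i$, and $Y$ is empty or consists of one facet not containing $\Phi_j$. The chain face misses $[v,Y]$, except that the first and last faces contain $a$ and $b$. Let $G'=[w,C'\cup Y']$ be a face of the same kind for another colour $i'$, in a block $l\ge j$.

If $l\le j+2$, every facet in $C$ contains $\Phi_l$ and lies outside $C'\cup Y'$, so it contains $G'$. Hence $G\cap G'\subseteq[v,Y]$, and the two chain faces can share only $a$ or $b$.

If $l\ge j+3$, then more than $d$ facets contain $G$ or $G'$. When $v$ and $w$ share a facet, this follows from (b), since $|\F(v)\cup\F(w)|=d+\delta(v,w)$. Otherwise it follows from $2d-d_i-d_{i'}-2>d$. As $P$ is simple, $G$ and $G'$ are disjoint.
\end{proof}

\end{document}
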